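\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tI}{\widetilde{I}}
\newcommand{\tJ}{\widetilde{J}}
\DeclareMathOperator{\Sym}{Sym}
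\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title{Prime ideals with tiny squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Can the square of a prime ideal $P$ in a polynomial ring have far fewer generators than $P$? We show that it can: there are smooth curves in $\PP^3$ with $\mu(P)$ arbitrarily large and $\mu(P^2)\le 210$. More generally, we determine the possible sequences $\mu(I),\dots,\mu(I^N)$ up to an error depending only on $N$. Both for monomial ideals in $K[x,y]$ and for ideals of smooth space curves, the only constraints are Macaulay's inequalities.
\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be a nonzero graded ideal in a polynomial ring over a field $K$, and write $\mu(I)$ for its minimal number of generators. Which sequences $\mu(I),\mu(I^2),\mu(I^3),\dots$ can occur? And which ones can occur if $I$ is prime?

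In singular rings the sequence may start by decreasing, as shown by Herzog and Waldi \cite{HW} in answer to a question of Sally. For polynomial rings the problem was raised by Herzog, Mohammadi Saem and Zamani \cite{HMZ}, who record an example of Conca with $\mu(I^2)<\mu(I)$ in four variables. Eliahou, Herzog and Mohammadi Saem \cite{EHM} then found monomial ideals in $K[x,y]$ with $\mu(I)$ arbitrarily large and $\mu(I^2)=9$. Later work produced ideals with many tiny powers \cite{Ga}, sequences with many local maxima \cite{AHZ}, and long descending sequences \cite{AK1}. Recently, Abdolmaleki and Kumashiro \cite{AK2} showed that for monomial ideals in $K[x,y]$, the signs of finitely many differences $\mu(I^{k+1})-\mu(I^k)$ can be prescribed.

These results do not say which values the $\mu(I^k)$ can take together. Moreover, the ideals involved are far from being prime. Tiny squares are obtained by adding to an ideal $J$ many freely chosen elements of $J^2:J$. Such elements lie in $\sqrt J$, so this freedom disappears if the result is to be prime. As far as we know, no prime ideal $P$ of a regular ring with $\mu(P^2)<\mu(P)$ has been exhibited. Our first result is the following.

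\begin{Theorem}\label{tiny}
Let $K$ be algebraically closed. For every $m\ge 1$, there is a smooth irreducible curve in $\PP^3$ whose ideal $P\subset K[x_0,\dots,x_3]$ satisfies $\mu(P)\ge m$ and $\mu(P^2)\le 210$.
\end{Theorem}

The number of variables cannot be lowered, see Proposition~\ref{three}.

To state the general results, recall that an \emph{$O$-sequence} is the Hilbert function $h=(h_k)_{k\ge0}$ of a standard graded $K$-algebra. By Macaulay's theorem \cite[Theorem~4.2.10]{BH}, these are the sequences of nonnegative integers with $h_0=1$ and $h_{k+1}\le h_k^{\langle k\rangle}$ for all $k\ge1$. Let $\cH_N$ be the set of $O$-sequences with $h_k=0$ for $k>N$. As $k\mapsto\mu(I^k)$ is the Hilbert function of the fiber ring of $I$, we always have
$$
(1,\mu(I),\dots,\mu(I^N),0,0,\dots)\in\cH_N.
$$
We prove that, up to a bounded error, there is no other restriction. For monomial ideals in two variables, a fixed translate of the whole of $\cH_N$ is attained.

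\begin{Theorem}\label{monomial}
For every $N\ge1$, there is a function $c_N$ of at most linear growth with the following property. For every $h\in\cH_N$, there is a monomial ideal $I\subset K[x,y]$ such that
$$
\mu(I^k)=h_k+c_N(k)\quad\text{for all } k\ge1.
$$
\end{Theorem}

Our main theorem says that primality, and even smoothness, imposes nothing more.

\begin{Theorem}\label{main}
Let $K$ be algebraically closed. For every $N\ge1$, there is an integer $q$ with the following property. For every $h\in\cH_N$, there is a smooth irreducible curve in $\PP^3$ whose ideal $P$ satisfies
$$
h_k\le\mu(P^k)\le h_k+\binom{q+k-1}{k}\quad\text{for all } k\ge1.
$$
\end{Theorem}

The key step is Theorem~\ref{conditions}, which transfers the behaviour of the powers of an ideal of finite colength to the ideal of a smooth curve. Theorems~\ref{tiny}, \ref{monomial} and \ref{main} are proved in Sections~\ref{explicit}, \ref{secmonomial} and \ref{secprime}, respectively.

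\smallskip
We fix some notation. The field $K$ has arbitrary characteristic, and it is algebraically closed whenever sheaves or curves are involved. We set $R=K[x_0,\dots,x_3]$, $\mm=(x_0,\dots,x_3)$ and $\cO=\cO_{\PP^3}$. A \emph{bundle} is a locally free sheaf of finite rank. For a bundle $\cE$ on $\PP^3$, we write
$$
H^i_*(\cE)=\bigoplus_{n\in\ZZ}H^i(\cE(n)),\qquad \Gamma_*\cE=H^0_*(\cE).
$$
Products and powers of submodules of $\Gamma_*\cE$ are taken in the commutative $R$-algebra $\bigoplus_{k\ge0}\Gamma_*\Sym^k\cE$. Intervals $[i,j]$ consist of integers. For $A\subset\ZZ$, we denote by $kA$ the set of sums of $k$ elements of $A$, repetitions allowed.

\section{Preliminaries}

The first lemma is the mechanism behind the examples in \cite{EHM,Ga}.

\begin{Lemma}\label{absorb}
Let $J,H$ be submodules of a commutative algebra such that $HJ\subseteq J^2$, and let $I=J+H$. Then $I^k=J^k+H^k$ for all $k\ge1$. If $I^{N+1}=J^{N+1}$, then $I^k=J^k$ for all $k>N$.
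\end{Lemma}

\begin{proof}
We have $IJ=J^2$, whence $I^iJ^j=J^{i+j}$ for all $i\ge0$ and $j\ge1$. Both statements follow.
\end{proof}

The second one is a standard dimension count.

\begin{Lemma}\label{subbundle}
Let $\cA,\cB$ be bundles on $\PP^3$ with $\rank\cB\ge\rank\cA+3$. Let $V\subseteq\Hom(\cA,\cB)$ be a subspace which generates the sheaf $\cA^\vee\otimes\cB$. Then a general element of $V$ is injective on every fiber. In particular, its cokernel is a bundle.
\end{Lemma}

\begin{proof}
The elements of $V$ which are not injective at a given point form a subvariety of codimension $\rank\cB-\rank\cA+1\ge4$, and the point varies in a threefold.
\end{proof}

We pass from bundles to curves as Rao does in \cite{Ra}, by means of the following theorem of Kleiman \cite[Section 3]{Kl}, valid in every characteristic. \emph{Let $\cG$ be a bundle of rank $r\ge2$ on $\PP^3$. For $n\gg0$, a general $(r-1)$-tuple of sections of $\cG(n)$ gives an exact sequence
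\begin{equation}\label{bourbaki}
0\to\cO(-n)^{r-1}\to\cG\xrightarrow{\ \theta\ }\cI_C(c)\to0,
\end{equation}
where $C$ is a smooth curve or empty, and $c=c_1(\cG)+(r-1)n$.} We need to know what this does to powers.

\begin{Lemma}\label{curve}
Let $\cG$ be a bundle of rank $r\ge2$ on $\PP^3$, let $G=\Gamma_*\cG$ and let $N\ge1$. There is a smooth irreducible curve in $\PP^3$ whose ideal $P$ satisfies $\mu(P^k)\le\mu(G^k)$ for all $k\ge1$, with equality for $k\le N$.
\end{Lemma}

\begin{proof}
Consider \eqref{bourbaki} for large $n$. If $C$ were empty, the sequence would split, which is impossible once $\cG(n-1)$ is globally generated. Since $H^1_*(\cO)=H^2_*(\cO)=0$, we have $H^1(\cI_C)=H^1(\cG(-c))$. This group vanishes for large $c$, by Serre duality and Serre vanishing. So $C$ is connected, hence irreducible. Let $P$ be its ideal. Then $\theta$ maps $G$ onto $P(c)$, and induces surjections $\theta_k\colon G^k\to P^k(kc)$. This gives the inequality.

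Choose $j_0$ such that $G,\dots,G^N$ are generated in degrees at most $j_0$. To obtain equality, it suffices to make $\theta_k$ injective on $(G^k)_j$ for all $k\le N$ and $j\le j_0$, since then $\ker\theta_k\subseteq\mm G^k$. These spaces are finite-dimensional, and only finitely many of them are nonzero.

Let $p\in\PP^3$ and let $H$ be a hyperplane in the fiber $\cG|_p$. Say that a section $u$ of $(\Sym^k\cG)(j)$ \emph{vanishes at $(p,H)$} if its value at $p$ maps to zero in $\Sym^k(\cG|_p/H)$. A nonzero section does not vanish at a general pair. Hence, adding one pair at a time, we find pairs $(p_1,H_1),\dots,(p_l,H_l)$, with distinct points $p_i$, such that no nonzero element of any of the above spaces vanishes at all of them. This property is open in $(H_1,\dots,H_l)$, and it does not involve $n$.

For $n\gg0$, the map $H^0(\cG(n))\to\bigoplus_i\cG(n)|_{p_i}$ is surjective. Therefore $r-1$ general sections of $\cG(n)$ span, at the points $p_i$, hyperplanes $H_i'$ with the same property. At $p_i$ the map $\theta$ is the projection onto $\cG|_{p_i}/H_i'$. So if $u\in(G^k)_j$ with $k\le N$, $j\le j_0$ and $\theta_k(u)=0$, then $u$ vanishes at all $(p_i,H_i')$, whence $u=0$.
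\end{proof}

\section{Conditions for passing to a prime}

Suppose that $I$ is obtained from $J$ by adding generators as in Lemma~\ref{absorb}. We show that if a suitable bundle does not distinguish $I$ from $J$, then the powers of $I$ are imitated by those of a prime.

\begin{Theorem}\label{conditions}
Let $J\subseteq I$ be graded $\mm$-primary ideals of $R$, with $\mm^\sigma\subseteq J$, and let $N\ge1$. Let $\cM$ be a bundle of rank at least $3$ such that $M=\Gamma_*\cM$ is generated in degree $0$. Assume that
\begin{align}
IJ&=J^2,\label{c1}\\
I^{N+1}&=J^{N+1},\label{c2}\\
IM&=JM,\label{c3}\\
H^2(\cM(n))&=0\quad\text{for all } n\ge-\sigma-3.\label{c4}
\end{align}
Let $q\ge\mu(J)+2\mu(M)$. Then there is a smooth irreducible curve in $\PP^3$ whose ideal $P$ satisfies
$$
\mu(I^k/J^k)\le\mu(P^k)\le\mu(I^k/J^k)+\binom{q+k-1}{k}\quad\text{for all } k\ge1.
$$
\end{Theorem}

The plan is to write $I$ as a quotient of the module of sections of a bundle, in such a way that the kernel has only six generators, all of very negative degree. The way this is done is borrowed from Bruns' construction of three-generated ideals \cite{Br}. The gap in degrees lets us lift the relations \eqref{c1}--\eqref{c3}. We then identify the six new generators with sections of two copies of $\cM$.

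\begin{proof}
\textbf{Step 1: a bundle $\cE$ mapping onto $I$.}
Let $e_1,\dots,e_\tau\in[0,\sigma-1]$ be the degrees of a homogeneous basis of the socle of $R/I$, and set $\cF=\bigoplus_i\cO(-e_i-4)$. Then $H^3_*(\cF)$ is the graded injective hull of $R/I$. Hence there is an element $\xi\in H^3(\cF)$ whose annihilator is $I$.

Choose $D\ge0$ such that $H^1(\cM(n))=0$ for all $n\ge D$. Lemma~\ref{subbundle} gives an exact sequence of bundles
\begin{equation}\label{seqC}
0\to\cF\to\cO(D)^{\tau+3}\to\cC\to0.
\end{equation}
Next choose $T\ge N\sigma$ such that $\cC^\vee(T)$ is globally generated. As $\rank\cC=3$, the same lemma gives an exact sequence of bundles
\begin{equation}\label{seqQ}
0\to\cC\to\cO(T)^6\to\cQ\to0.
\end{equation}
By \eqref{seqC} we have $H^1_*(\cC)=0$. Thus $Q=\Gamma_*\cQ$ is generated by six elements of degree $-T$. Moreover,
$$
H^1_*(\cQ)\cong H^2_*(\cC)\cong\ker\big(H^3_*(\cF)\to H^3_*(\cO(D))^{\tau+3}\big).
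$$
Since $H^3(\cO(D))=0$, we may view $\xi$ as an element of $H^1(\cQ)=\Ext^1(\cO,\cQ)$. Let
$$
0\to\cQ\to\cE\xrightarrow{\ \pi\ }\cO\to0
$$
be the corresponding extension, and let $E=\Gamma_*\cE$. The kernel of the connecting map $R\to H^1_*(\cQ)$ is the annihilator of $\xi$. Therefore $\pi(E)=I$.

Let $\tJ\subseteq E$ be generated by homogeneous lifts of $\mu(J)$ homogeneous generators of $J$. Let $\tI$ be generated by $\tJ$ and by homogeneous lifts of generators of $I$. Then $E=Q+\tI$, and $\tI$ lives in nonnegative degrees. Set $E_0=Q+\tJ$.

\smallskip
\textbf{Step 2: we have $(Q^i)_n=H^0((\Sym^i\cQ)(n))$ for all $i\ge1$ and $n\ge0$.}
By \eqref{seqQ}, the bundle $\Sym^i\cQ$ has a Koszul resolution with terms
$$
\textstyle\bigwedge^j\cC\otimes\Sym^{i-j}(\cO(T)^6),\qquad 0\le j\le\min(i,3).
$$
We must show that the term $j=0$ surjects onto $\Sym^i\cQ$ on sections of degree $n$. For this it suffices that $H^j((\bigwedge^j\cC)(n'))=0$ for $j=1,2,3$ and all $n'\ge0$. For $j=1$ this was noted above. For $j=2$ it follows from $H^1_*(\cC)=0$ by Serre duality, because $\bigwedge^2\cC\cong\cC^\vee\otimes\det\cC$. For $j=3$ it holds because $\det\cC$ has positive degree.

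\smallskip
\textbf{Step 3: lifting relations between products.}
We still write $\pi$ for the induced map $\Sym^k\cE\to\cO$. We claim that
\begin{equation}\label{lift}
\tI^k\cap\pi^{-1}(J^k)\subseteq E_0^k\quad\text{for } 1\le k\le N+1.
\end{equation}
For $1\le i\le k$, let $\cS_i\subseteq\Sym^k\cE$ be the image of $\Sym^i\cQ\otimes\Sym^{k-i}\cE$, and let $\cS_{k+1}=0$. Then $\cS_1=\ker\pi$ and $\cS_i/\cS_{i+1}\cong\Sym^i\cQ$. Under the resulting map $\Gamma_*\cS_i\to\Gamma_*\Sym^i\cQ$, the submodule $\tJ^{k-i}Q^i$ of $E_0^k$ goes onto $J^{k-i}Q^i$.

Let $u$ be a homogeneous element of the left side of \eqref{lift}. Its degree $n$ is nonnegative. After subtracting an element of $\tJ^k$, we get a section of $\cS_1(n)$. Now consider any section of $\cS_i(n)$, where $1\le i\le k$. By Step~2, its image in $\Gamma_*\Sym^i\cQ$ lies in
$$
(Q^i)_n\subseteq\mm^{n+iT}Q^i\subseteq J^{k-i}Q^i,
$$
the last inclusion being due to $n+iT\ge N\sigma\ge(k-i)\sigma$. So this section is congruent modulo $E_0^k$ to a section of $\cS_{i+1}(n)$. Applying this for $i=1,\dots,k$ proves \eqref{lift}. In particular, \eqref{c1} yields
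\begin{equation}\label{IJ}
\tI\tJ\subseteq E_0^2.
\end{equation}

\smallskip
\textbf{Step 4: we have $\tI M\subseteq E_0M$ in $\Gamma_*(\cE\otimes\cM)$.}
Let $u\in\tI M$ be homogeneous, of degree $n\ge0$. Its image in $M$ lies in $IM=JM$. After subtracting an element of $\tJ M$, we get a section of $\cQ\otimes\cM(n)$. By \eqref{seqC} there is an exact sequence
$$
H^1(\cM(D+n))^{\tau+3}\to H^1(\cC\otimes\cM(n))\to\bigoplus_iH^2(\cM(n-e_i-4)).
$$
The outer terms vanish, by the choice of $D$ and by \eqref{c4}. Hence, by \eqref{seqQ}, every section of $\cQ\otimes\cM(n)$ comes from $H^0(\cM(T+n))^6$, and so lies in $QM$.

\smallskip
\textbf{Step 5: eliminating $Q$.}
Let $\cM'=\cM(T)\oplus\cM(T)$ and $M'=\Gamma_*\cM'$. Since $\cM$ is globally generated, the restrictions to $\cC$ of the maps $\cO(T)^6\to\cM'$ generate $\cC^\vee\otimes\cM'$. As $\rank\cM'\ge6$, Lemma~\ref{subbundle} provides a map $\beta\colon\cO(T)^6\to\cM'$ which is injective on every fiber of $\cC$. On the other hand, the composite $\alpha\colon\cO(T)^6\to\cQ\to\cE$ has kernel $\cC|_p$ at each point $p$. We thus obtain an exact sequence of bundles
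$$
0\to\cO(T)^6\xrightarrow{(\alpha,\beta)}\cE\oplus\cM'\xrightarrow{\ \psi\ }\cG\to0,
$$
with $\rank\cG\ge4$. Let $G=\Gamma_*\cG$. Since $H^1_*(\cO)=0$, we have $G=\psi(E\oplus M')$. Since $\alpha$ maps $R(T)^6$ onto $Q$, we have $\psi(Q)\subseteq\psi(M')$. Therefore the submodule
$$
G_0=\psi(E_0\oplus M')=\psi(\tJ\oplus M')
$$
satisfies $\mu(G_0)\le q$, and $G=G_0+\psi(\tI)$. By \eqref{IJ} and Step~4,
$$
\psi(\tI)\,G_0=\psi(\tI\tJ+\tI M')\subseteq\psi(E_0^2+E_0M')\subseteq G_0^2.
$$
Lemma~\ref{absorb} now gives $G^k=G_0^k+\psi(\tI^k)$ for all $k\ge1$.

The map $(\pi,0)\colon\cE\oplus\cM'\to\cO$ factors through $\cG$. It sends $G$ onto $I$ and $G_0$ onto $J$, and so induces surjections
$$
G^k/G_0^k\to I^k/J^k.
$$
For $k\le N+1$ they are injective by \eqref{lift}. Then \eqref{c2} and Lemma~\ref{absorb} show that both sides vanish for all $k>N$. Hence, for all $k\ge1$,
$$
\mu(I^k/J^k)\le\mu(G^k)\le\mu(I^k/J^k)+\mu(G_0^k)\le\mu(I^k/J^k)+\binom{q+k-1}{k}.
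$$
The curve attached to $\cG$ by Lemma~\ref{curve} has the required properties, the lower bound being zero for $k>N$.
\end{proof}

\section{An explicit construction}\label{explicit}

For $N=1$, the conditions of Theorem~\ref{conditions} are met by Gasanova's ideals \cite{Ga} in four variables, together with a bundle of Koszul syzygies.

\begin{proof}[Proof of Theorem~\ref{tiny}]
Set $X_i=x_i^m$ and $\Pi=X_0X_1X_2X_3$. Let
$$
J=(X_i^4,\ X_i^2\Pi\mid 0\le i\le3),\qquad s=\Pi^2,\qquad I=J+s\,(x_0,x_1)^{m-1}.
$$
We have $sX_i^4=(X_i^2\Pi)^2$. For $j\ne i$, the monomial $sX_i^2\Pi$ is a multiple of $X_i^4\cdot X_j^2\Pi$, and $s^2$ is a multiple of $X_i^4X_j^4$. Thus \eqref{c1} and \eqref{c2} hold with $N=1$. Since $J:s=(X_0,\dots,X_3)$, the module $I/J$ is isomorphic to the image of $(x_0,x_1)^{m-1}$ in $R/(X_0,\dots,X_3)$. So $\mu(I/J)=m$.

Set $A_i=X_i^2$, and define a bundle $\cM$ of rank $3$ by
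$$
0\to\cM\to\cO(2m)^4\xrightarrow{(A_0,\dots,A_3)}\cO(4m)\to0.
$$
Then $H^2_*(\cM)=0$, which gives \eqref{c4}. The module $M=\Gamma_*\cM$ is generated in degree $0$ by the six Koszul syzygies $\omega_{ij}=A_i\varepsilon_j-A_j\varepsilon_i$, where $\varepsilon_0,\dots,\varepsilon_3$ is the standard basis. For distinct $i,j,l$ we have $A_l\omega_{ij}=A_j\omega_{il}-A_i\omega_{jl}$, whence
$$
A_iA_jA_l\,\omega_{ij}=A_iA_j^2\,\omega_{il}-A_i^2A_j\,\omega_{jl}\in JM.
$$
As $s=A_0A_1A_2A_3$, this proves \eqref{c3}.

Theorem~\ref{conditions} applies with $q=8+2\cdot6=20$. It gives a smooth irreducible curve with
$$
m\le\mu(P)\le m+20\qquad\text{and}\qquad\mu(P^k)\le\binom{k+19}{k}\quad\text{for all } k\ge2.
$$
For $k=2$ the bound is $210$.
\end{proof}

\section{Prescribing $\mu(I^k)$}\label{secmonomial}

From now on $N\ge1$ is fixed. We look for ideals $I=J+sL$ with $sJ\subseteq J^2$, such that $J^k$ swallows all but $h_k$ of the generators of $s^kL^k$. The ideal $L$ comes from Macaulay's theorem.

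\begin{Lemma}\label{lex}
Let $h\in\cH_N$. There are a monomial ideal $L\subseteq K[x,y]$, generated in a single degree $\delta\ge0$, and integers $b_1\ge\dots\ge b_N\ge0$, such that for every $k\in[1,N]$ we have $b_k\le k\delta$, and exactly $h_k$ of the minimal monomial generators of $L^k$ are not divisible by $x^{b_k}$.
\end{Lemma}

\begin{proof}
Let $m=h_1+1$, and order the monomials in $z_1,\dots,z_m$ lexicographically, with $z_m>\dots>z_1$. By Macaulay's theorem, there is an ideal $\mathfrak a\subset K[z_1,\dots,z_m]$ spanned in each degree $k$ by all monomials except the $h_k$ smallest ones. It contains $z_m$. Define
$$
\lambda(z_1^{e_1}\cdots z_m^{e_m})=\sum_ie_i\big((N+1)^{i-1}-1\big).
$$
If $u$ is a monomial of degree $k\le N$, then the digits of $\lambda(u)+k$ in base $N+1$ are the exponents of $u$. So $\lambda$ is strictly increasing on the monomials of degree $k$.

Let $\delta=\lambda(z_m)$ and $L=(x^{\lambda(z_i)}y^{\delta-\lambda(z_i)}\mid 1\le i\le m)$. For $k\le N$, the minimal generators of $L^k$ are the distinct monomials $x^{\lambda(u)}y^{k\delta-\lambda(u)}$ with $\deg u=k$. Let $v_k$ be the smallest monomial of degree $k$ in $\mathfrak a$, and set $b_k=\lambda(v_k)\le k\delta$. Then exactly $h_k$ monomials $u$ of degree $k$ satisfy $\lambda(u)<b_k$. Finally, for $k<N$ we have $z_1v_k\in\mathfrak a$, whence $b_{k+1}\le\lambda(z_1v_k)=b_k$.
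\end{proof}

The ideal $J$ comes from a set of integers $W$ with $W\subseteq2W$. Such sets are called \emph{sum-full} in \cite{LNP}. We need one without short zero sums, and we use the following example (compare \cite{BR}). Let $\nu=2^{N+1}-1$ and
$$
W=\{2^i,\ 2^i-\nu\mid 0\le i\le N\}.
$$

\begin{Lemma}\label{sumfull}
We have $W\subseteq2W$. For $k\ge1$, we have $0\in kW$ if and only if $k>N$.
\end{Lemma}

\begin{proof}
For $i\ge1$ we have $2^i=2^{i-1}+2^{i-1}$ and $2^i-\nu=2^{i-1}+(2^{i-1}-\nu)$. Also $1=2^N+(2^N-\nu)$ and $1-\nu=2(2^N-\nu)$. Thus $W\subseteq2W$. Since $0=(1-\nu)+2+\dots+2^N$, it follows that $0\in kW$ for all $k>N$.

Conversely, consider a shortest nonempty sum of terms from $\{1,2,\dots,2^N\}$ which is divisible by $\nu$. Its terms are distinct, since two equal terms can be merged into one modulo $\nu$. So the sum lies in $[1,\nu]$. It must then equal $\nu$ and have $N+1$ terms.
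\end{proof}

Set $B=4N^2$ and $W_B=\{Bj\mid j\in W\}$. Define
\begin{align*}
Z_0&=W_B\cup\{e+Bj\mid e\in[1,3],\ j\in[-\nu,\nu]\},\\
Z_l&=\{3-3l+Bj\mid j\in[0,\nu]\}\qquad(1\le l\le N),
\end{align*}
and $Z=Z_0\cup\dots\cup Z_N$. The least and largest elements of $Z$ are $p_-=1-B\nu$ and $p_+=3+B\nu$. Both lie in $Z_0$. Let $d=p_+-p_-$. All these data depend only on $N$.

Now let $b_1\ge\dots\ge b_N\ge0$ be integers. Set $b_0=0$, and $b_k=0$ for $k>N$. We give $p\in Z$ the weight $w(p)=\min\{b_l\mid p\in Z_l\}$. For $p\in kZ$, we set
$$
w_k(p)=\min\{w(p_1)+\dots+w(p_k)\mid p_i\in Z,\ p_1+\dots+p_k=p\}.
$$

\begin{Lemma}\label{weights}
The following statements hold.
\begin{enumerate}
\item[(a)] $Z\subseteq2Z$, and $w_2(p)\le w(p)$ for all $p\in Z$.
\item[(b)] $0\in kZ$ and $w_k(0)=b_k$ for all $k\ge1$.
\item[(c)] $w_k(p)\le d\,|Z|\,b_1$ for all $k\ge1$ and $p\in kZ$.
\end{enumerate}
\end{Lemma}

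\begin{proof}
(a) Since $1$ and $1-\nu$ belong to $W$, every interval $A$ with at least $\nu$ elements satisfies $A\subseteq A+W$. Together with $W\subseteq2W$, this gives $Z_l\subseteq Z_l+W_B$ for all $l\in[0,N]$. The elements of $W_B$ have weight $0$, and (a) follows.

(b) For $k>N$ this follows from Lemma~\ref{sumfull}. Let $k\le N$. Adding $k-1$ copies of $3\in Z_0$ to $3-3k\in Z_k$ shows that $0\in kZ$ and $w_k(0)\le b_k$.

Conversely, let $0=p_1+\dots+p_k$, where $p_i\in Z_{l_i}$ and $w(p_i)=b_{l_i}$. Write $p_i=e_i+Bj_i$ as in the definition of $Z_{l_i}$. Thus $e_i=3-3l_i$ if $l_i\ge1$. If $l_i=0$, then either $e_i\in[1,3]$, or $e_i=0$ and $j_i\in W$. Since $|\sum e_i|\le3N^2<B$, we have $\sum e_i=\sum j_i=0$. If all $l_i$ were zero, then all $e_i$ would be zero and $0\in kW$, contrary to Lemma~\ref{sumfull}. So $l_i\ge1$ for some $i$. The other $k-1$ numbers $e_{i'}$ are at most $3$, whence $0\le(3-3l_i)+3(k-1)$. Therefore $l_i\le k$ and $w(p_i)=b_{l_i}\ge b_k$.

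(c) For $p'\in Z$ we have $dp'=(p_+-p')p_-+(p'-p_-)p_+$. So in any sum, $d$ copies of $p'$ can be replaced by $d$ terms from $\{p_-,p_+\}$, which have weight $0$. Hence $p$ is a sum of $k$ elements of $Z$ in which each element other than $p_-,p_+$ occurs fewer than $d$ times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{monomial}]
Set $c_N(k)=|kZ|$, which is at most $dk+1$. Given $h\in\cH_N$, take $L$, $\delta$ and the $b_k$ from Lemma~\ref{lex}, and choose $t>\max(d\,|Z|\,b_1,N\delta)$. For $p\in kZ$, let
$$
g_{k,p}=x^{t(p-kp_-)}y^{t(kp_+-p)},
$$
so that $g_{k,p}\,g_{k',p'}=g_{k+k',p+p'}$. Define
$$
J=(x^{w(p)}g_{1,p}\mid p\in Z),\qquad s=g_{1,0},\qquad I=J+sL.
$$
Then $J^k=(x^{w_k(p)}g_{k,p}\mid p\in kZ)$. Lemma~\ref{weights}(a) gives $sJ\subseteq J^2$. By Lemmas~\ref{absorb} and \ref{weights}(b),
$$
I^k=\big(L^k+(x^{b_k})\big)\,g_{k,0}+\sum_{p\in kZ,\ p\ne0}(x^{w_k(p)})\,g_{k,p}.
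$$
The ideal $L^k+(x^{b_k})$ has $h_k+1$ minimal generators. Indeed, for $k>N$ it is the unit ideal. For $k\le N$ it is minimally generated by $x^{b_k}$ and the $h_k$ monomials of Lemma~\ref{lex}, which are multiples of $y$ because $b_k\le k\delta$.

By Lemma~\ref{weights}(c) and the choice of $t$, the minimal generators of all the coefficient ideals above have exponents less than $t$. If $u,u'$ are monomials with exponents less than $t$ and $p<p'$, then $ug_{k,p}$ has a smaller exponent of $x$ and a larger exponent of $y$ than $u'g_{k,p'}$. So neither divides the other. We conclude that $\mu(I^k)=(h_k+1)+(|kZ|-1)$.
\end{proof}

\section{Prescribing $\mu(P^k)$}\label{secprime}

To apply Theorem~\ref{conditions}, we need a version of the last construction in four variables, and a bundle satisfying \eqref{c3} and \eqref{c4}. We get the first by placing the construction on a conic, and the second from the Grassmannian of lines.

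Let $S=K[X_0,\dots,X_3]$, and let $\rho\colon S\to K[u,v]$ send $X_0,X_1,X_2,X_3$ to $u^2,uv,v^2,0$. Its kernel $\cc=(X_3,X_0X_2-X_1^2)$ defines a smooth conic $C_0$. The integer $d=2B\nu+2$ is even, and we write $d=2a$. For $p\in kZ$, choose $f_{k,p}\in S_{ka}$ with
$$
\rho(f_{k,p})=u^{p-kp_-}v^{kp_+-p}.
$$
Let $U\subseteq S_a$ be the vector space spanned by $\cc_a$ and the $f_{1,p}$ with $p\in Z_0$. By the definition of $Z_0$,
\begin{equation}\label{ends}
u^iv^{d-i}\in\rho(U)\quad\text{for } i\in\{0,1,2,d-2,d-1,d\}.
\end{equation}

\begin{Lemma}\label{conic}
The space $U$ has the following properties.
\begin{enumerate}
\item[(a)] $US_{a-2}=S_{2a-2}$.
\item[(b)] $\cc_{ka}\subseteq U^k$ for all $k\ge1$.
\item[(c)] For every line $\ell\subset\Proj S$, the restriction $U\to H^0(\cO_\ell(a))$ is surjective.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The space $US_{a-2}$ contains $\cc_aS_{a-2}=\cc_{2a-2}$. Its image under $\rho$ contains the products of the monomials \eqref{ends} with all monomials of degree $d-4$. These products exhaust the monomials of degree $2d-4$.

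(b) By (a), we have $\cc_{2a}=\cc_2S_{2a-2}=\cc_aU$. Hence $\cc_{(k+1)a}=\cc_{ka}U$ for $k\ge1$, and (b) follows by induction.

(c) The scheme $\ell\cap C_0$ has length at most $2$. The restriction of $\cc$ to $\ell$ is an ideal of binary forms which is either generated by one form of degree at most $2$, or contains all forms of degree $2$. So the image of $\cc_a$ in $H^0(\cO_\ell(a))$ consists of all forms vanishing on $\ell\cap C_0$. By \eqref{ends}, the linear system $\rho(U)$ is very ample on $C_0$. Hence $U$ maps onto $H^0(\cO_{\ell\cap C_0}(a))$, and (c) follows.
\end{proof}

\begin{Lemma}\label{lines}
There is a bundle $\cM_0$ of rank at least $3$ on $\Proj S$ such that $M_0=\Gamma_*\cM_0$ is generated in degree $0$,
$$
S_aM_0=UM_0,\qquad\text{and}\qquad H^2(\cM_0(n))=0\quad\text{for all } n\ge-2a-4.
$$
\end{Lemma}

\begin{proof}
Let $\GG$ be the Grassmannian of lines in $\Proj S$, with its Pl\"ucker bundle $\cO_\GG(1)$. Let $\Phi$ be the variety of pairs consisting of a point and a line through it. The projection $\pi_1\colon\Phi\to\Proj S$ is a $\PP^2$-bundle, and $\pi_2\colon\Phi\to\GG$ is a $\PP^1$-bundle. For $j\ge1$, set
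$$
\cM_0=\pi_{1*}\pi_2^*\cO_\GG(j).
$$
On the fibers of $\pi_1$, the sheaf $\pi_2^*\cO_\GG(j)$ restricts to $\cO_{\PP^2}(j)$. So $\cM_0$ is a bundle of rank $\binom{j+2}{2}$, and the higher direct images vanish. Hence
$$
H^i(\cM_0(n))=H^i\big(\Phi,\pi_1^*\cO(n)\otimes\pi_2^*\cO_\GG(j)\big)
$$
for all $i$ and $n$. Restricting to the fibers of $\pi_2$ shows that $H^0(\cM_0(n))=0$ for $n<0$.

Take $j\gg0$. For the finitely many $n\in[-2a-4,a]$, Serre vanishing on $\GG$ and the Leray spectral sequence give
\begin{equation}\label{leray}
H^i(\cM_0(n))=H^0\big(\GG,R^i\pi_{2*}\pi_1^*\cO(n)\otimes\cO_\GG(j)\big).
\end{equation}
This vanishes for $i\ge2$, and also for $(i,n)=(1,-1)$. So $\cM_0$ is $0$-regular in the sense of Castelnuovo and Mumford. It follows that $M_0$ is generated in degree $0$, and that $H^2(\cM_0(n))=0$ for all $n\ge-2$, hence for all $n\ge-2a-4$.

The bundle $\pi_{2*}\pi_1^*\cO(a)$ has fiber $H^0(\cO_\ell(a))$ at $\ell$. By Lemma~\ref{conic}(c), it is a quotient of $U\otimes\cO_\GG$. After twisting by $\cO_\GG(j)$ with $j\gg0$, the quotient map is surjective on global sections. By \eqref{leray}, this says that $U\otimes H^0(\cM_0)\to H^0(\cM_0(a))$ is surjective. Therefore $S_aM_0=UM_0$.
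\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $\cM_0$ as in Lemma~\ref{lines}, and set
$$
q=\dim_K\cc_a+|Z|+2\mu(M_0).
$$
Now let $h\in\cH_N$. Take $L$, $\delta$ and the $b_k$ from Lemma~\ref{lex}, with $x=x_0$ and $y=x_1$. Choose $t>N\delta$, and view $S$ as a subring of $R$ by setting $X_i=x_i^t$. Let $\nn=(X_0,\dots,X_3)R$. Define
$$
J=\cc_aR+(x_0^{w(p)}f_{1,p}\mid p\in Z),\qquad s=f_{1,0},\qquad I=J+sLR.
$$
Then $UR\subseteq J\subseteq I\subseteq\nn^a$ and $\mu(J)\le\dim_K\cc_a+|Z|$. By Lemma~\ref{conic}(a), the ideal $J$ contains $\nn^{2a-2}$. The top degree of $R/\nn^{2a-2}$ is $t(2a-3)+4(t-1)$. Thus $\mm^\sigma\subseteq J$ for $\sigma=t(2a+1)-3$.

\smallskip
\textbf{Conditions \eqref{c1} and \eqref{c2}.}
We have $f_{k,p}f_{k',p'}\equiv f_{k+k',p+p'}$ modulo $\cc$. So Lemma~\ref{conic}(b) gives
$$
J^k=\cc_{ka}R+(x_0^{w_k(p)}f_{k,p}\mid p\in kZ).
$$
By Lemma~\ref{weights}(a) we get $sJ\subseteq J^2$, which yields \eqref{c1}. By Lemmas~\ref{absorb} and \ref{weights}(b),
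\begin{equation}\label{powers}
I^k=J^k+f_{k,0}L^kR\qquad\text{and}\qquad x_0^{b_k}f_{k,0}\in J^k.
\end{equation}
For $k>N$ we have $b_k=0$, so $I^k=J^k$. In particular \eqref{c2} holds.

\smallskip
\textbf{Conditions \eqref{c3} and \eqref{c4}.}
Let $\cM$ be the pullback of $\cM_0$ under the finite flat map $\Proj R\to\Proj S$. By flat base change, $H^i_*(\cM)=H^i_*(\cM_0)\otimes_SR$, where degrees over $S$ are multiplied by $t$. Thus $M=\Gamma_*\cM=M_0\otimes_SR$ is generated in degree $0$ by $\mu(M_0)$ elements, and
$$
IM\subseteq S_aM=UM\subseteq JM.
$$
This is \eqref{c3}. As $R$ has a basis over $S$ consisting of monomials of degree at most $4(t-1)$, we have $H^2(\cM(n))=0$ for
$$
n>t(-2a-5)+4(t-1)=-\sigma-7.
$$
This gives \eqref{c4}.

\smallskip
\textbf{The value of $\mu(I^k/J^k)$.}
By Theorem~\ref{conditions}, it remains to check that $\mu(I^k/J^k)=h_k$ for $1\le k\le N$. By \eqref{powers} and Lemma~\ref{lex}, we have $\mu(I^k/J^k)\le h_k$. For the reverse inequality, let $\Lambda=R/\nn$. Since $X_0,\dots,X_3$ is a regular sequence in $R$, we have $\nn^{ka}/\nn^{ka+1}=\Lambda\otimes_KS_{ka}$. Applying $\rho$ and taking the coefficient of the monomial $\rho(f_{k,0})$ defines a linear form on $S_{ka}$, and hence an $R$-linear map $\nn^{ka}\to\Lambda$. This map sends $J^k$ onto $x_0^{b_k}\Lambda$, and $I^k$ onto $L^k\Lambda+x_0^{b_k}\Lambda$. So $I^k/J^k$ surjects onto the image of $L^kR$ in $\Lambda/x_0^{b_k}\Lambda$. As $L^k$ is generated in degree $k\delta<t$, this image needs $h_k$ generators by Lemma~\ref{lex}.
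\end{proof}

\section{Optimality}

We first note that Theorems~\ref{tiny} and \ref{main} fail in three variables. This is an immediate consequence of a known result.

\begin{Proposition}\label{three}
Let $P$ be a prime ideal in a regular local ring of dimension at most $3$, or a graded prime ideal in a polynomial ring in at most $3$ variables. Then $\mu(P^2)=\binom{\mu(P)+1}{2}$.
\end{Proposition}

\begin{proof}
In a regular ring of dimension at most $3$, every prime ideal $P$ is syzygetic, that is, the natural map $\Sym^2P\to P^2$ is an isomorphism; see \cite[Theorem (C)]{PV}. Now tensor with the residue field.
\end{proof}

Next, since Macaulay's inequalities hold for every ideal, our theorems give a complete description of the possible orders of magnitude of $\mu(I),\dots,\mu(I^N)$. The function $j\mapsto j^{\langle k\rangle}$ is increasing and sends $\binom nk$ to $\binom{n+1}{k+1}$. Hence there are constants $\gamma,\gamma'>0$, depending only on $N$, such that
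\begin{equation}\label{growth}
\gamma\,j^{1+1/k}\le j^{\langle k\rangle}\le\gamma'j^{1+1/k}\quad\text{for all } j\ge1 \text{ and } k\in[1,N].
\end{equation}

\begin{Corollary}\label{exponents}
Let $K$ be algebraically closed, and let $\alpha_1,\dots,\alpha_N\ge0$ be real numbers. The following are equivalent.
\begin{enumerate}
\item[(a)] $\alpha_1\ge\alpha_2/2\ge\dots\ge\alpha_N/N$.
\item[(b)] There are nonzero graded ideals $I_1,I_2,\dots$ in polynomial rings over $K$ such that $\mu(I_n^k)=n^{\alpha_k+o(1)}$ as $n\to\infty$, for all $k\in[1,N]$.
\item[(c)] The same holds with monomial ideals in $K[x,y]$.
\item[(d)] The same holds with ideals of smooth irreducible curves in $\PP^3$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Each of (c) and (d) implies (b), and (b) implies (a) by Macaulay's inequalities and \eqref{growth}. Assume (a). For each $n$, define $h\in\cH_N$ by
$$
h_1=\lceil n^{\alpha_1}\rceil,\qquad h_{k+1}=\min\big(\lceil n^{\alpha_{k+1}}\rceil,h_k^{\langle k\rangle}\big)\quad(1\le k<N).
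$$
By \eqref{growth} and induction on $k$, the ratio $h_k/n^{\alpha_k}$ stays between two positive constants. Now apply Theorems~\ref{monomial} and \ref{main}.
\end{proof}

For monomial ideals, the error term disappears away from the boundary of Macaulay's region.

\begin{Corollary}\label{exact}
For every $N$ there is an integer $m_0$ with the following property. If $m_1,\dots,m_N\ge m_0$ are integers with $m_{k+1}\le m_k^{1+1/N}$ for $k<N$, then there is a monomial ideal $I\subset K[x,y]$ with $\mu(I^k)=m_k$ for all $k\in[1,N]$.
\end{Corollary}

\begin{proof}
Set $h_k=m_k-c_N(k)$. For $k<N$ we have $1/k>1/N$. So if $m_0$ is large, \eqref{growth} gives $h_k^{\langle k\rangle}\ge m_k^{1+1/N}\ge h_{k+1}\ge1$. Thus $(1,h_1,\dots,h_N,0,\dots)\in\cH_N$, and Theorem~\ref{monomial} applies.
\end{proof}

In particular, the differences $\mu(I^{k+1})-\mu(I^k)$ for $1\le k<N$ can be any prescribed integers. That their signs can be prescribed is due to \cite{AK2}.

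\medskip
Three questions remain. First, we have no reason to believe that $210$ is the right constant in Theorem~\ref{tiny}. What is the least one? Second, the error terms in Theorems~\ref{monomial} and \ref{main} depend on $N$. Can they be bounded by a function of $k$ alone? Third, Proposition~\ref{three} only concerns squares. Can a prime ideal in a regular local ring of dimension $3$ have a tiny cube?

\end{document}
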